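\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title{Parabolic submanifolds of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The \emph{rank} of a submanifold $f\colon M^n\to\R^N$ is the codimension of the kernel $\Delta$ of its second fundamental form, or equivalently the rank of its Gauss map. Submanifolds of rank two whose first normal spaces are planes can be elliptic, hyperbolic or parabolic. Dajczer and Florit \cite{DF} parametrized the elliptic ones. The parabolic ones, which carry an asymptotic direction, were studied by Dajczer and Morais \cite{DM1,DM2}.

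The main theorem of \cite{DM1} says that a nonruled parabolic submanifold of rank two is \emph{regular}: all of its normal spaces $N_k$ but the last are planes. This leads there to the polar and bipolar parametrizations. These results assume that every $N_k$ has constant dimension, and the classification excludes Euclidean factors. Complex projective varieties of rank two were classified by Piontkowski \cite{Pi}. In higher rank, the structure theorems of Akivis and Goldberg \cite{AG} deal mainly with focal sets without multiple components, which is the opposite of the parabolic situation.

The purpose of this paper is to remove both the restriction on the rank and the auxiliary hypotheses. A submanifold of rank $r$ will be called parabolic if its second fundamental form is modeled on one Jordan block of size $r$. For $r\geq4$ we add an open condition, and we show that it cannot be omitted for any such $r$. For $r=2$ the definition is that of \cite{DM1}.

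First, we parametrize all parabolic submanifolds, ruled or not, around \emph{every} point (Theorem \ref{general}). Then, we prove that the nonruled ones are exactly those produced by the first $r$ flows of the Kadomtsev--Petviashvili (KP) hierarchy (Theorem \ref{kp}). In rank two this means that
$$
f(x,t,s)=\Big(s,\int \varphi_s\psi\,dx+\big(\varphi_s\psi_x-(\varphi_s)_x\psi\big)\,dt\Big),
\qquad \varphi_s=\varphi_0+\sum_{i=1}^{n-2}s_i\varphi_i,
$$
where the vector function $\psi$ solves $\psi_t=\psi_{xx}+q\psi$, the $\varphi_i$ solve the adjoint equation, and $q(x,t)$ is arbitrary. In rank three the potential $q$ is a solution of the KP equation. Next, we prove regularity in every rank, with no assumption on the dimensions of the $N_k$ (Theorem \ref{main}). It holds on each asymptotic leaf without ruled points, away from isolated leaves of $\Delta$. Such exceptional leaves do occur, they survive perturbation, and a polar surface need not exist around them. We end with the singular set. The parametrizations are local, and for ruled submanifolds of rank $r\geq3$ we do not integrate the resulting system explicitly.

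Several ingredients have antecedents. For $r=2$, the equation we use for parallel cross sections appears in Section 6 of \cite{DM1}. Xue and Ferapontov \cite{XF} discovered that commuting quasilinear systems of Jordan block type are governed by the modified KP hierarchy. They assume Toeplitz coordinates and carry out the computation for up to four components. Such coordinates were obtained from the vanishing of the Haantjes torsion by Bolsinov, Konyaev and Matveev \cite{BKM}; here they are derived directly from the Codazzi equation. The dressing method is standard \cite{Di}, a normal form related to Lemma \ref{normal} for infinite families of monic operators is given in \cite{ZS}, and the integrals in Theorem \ref{kp} are the squared eigenfunction potentials of \cite{Oe}.

\section{Parabolic submanifolds}

This section contains the definitions and a reduction to the case $\Delta=0$.

\medskip

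All objects are smooth and $M^n$ is connected. We regard the second fundamental form $\alpha$ of $f$ as taking values in $\R^N/f_*TM$. Throughout, $r\geq2$ and
$$
\nu=n-r\geq 0,\qquad m=N-\nu,\qquad
\kappa=\begin{cases}2&\text{if } r\leq3,\\ 3&\text{if } r\geq4.\end{cases}
$$

\begin{definition}\label{def}
A submanifold $f\colon M^n\to\R^N$ of constant rank $r$ is \emph{parabolic} if around each point there are vector fields $X_1,\dots,X_r$ spanning a complement of $\Delta$, and normal fields $\xi_1,\dots,\xi_r$, such that:
\begin{itemize}
\item[(i)] $\alpha(X_i,X_j)=\xi_{i+j-r}$, where $\xi_k=0$ for $k\leq0$,
\item[(ii)] $\xi_1,\dots,\xi_\kappa$ are linearly independent.
\end{itemize}
\end{definition}

For $r=2$ this says that $\dim N_1=2$ and that $X_1$ is asymptotic. In general, $\dim N_1$ may be any number between $\kappa$ and $r$.

The \emph{asymptotic distribution} $\F=\Delta\oplus\spa\{X_1\}$ consists of the vectors $Y$ for which $\alpha(Y,\cdot)$ has rank at most one, so it does not depend on the frame. It will turn out to be integrable. We call a point \emph{ruled} if $\nabla_YY'\in\F$ at that point for all sections $Y,Y'$ of $\F$. We call $f$ \emph{ruled} if all points are. Since $\alpha(\F,\F)=0$, the leaves of $\F$ are then open subsets of affine subspaces.

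Let $A=\R[\e]/(\e^r)$, with the basis $e_k=\e^{r-k}$, $1\leq k\leq r$. Thus $e_r=1$ and $e_ie_j=e_{i+j-r}$. We denote multiplication by $b\in A$ by $\hat b$, and set $J=\hat\e$ and $J_k=\hat e_k$. The endomorphisms of $A$ that commute with $J$ are the multiplications. If $\ell(b)$ is the coefficient of $e_1$ in $b$, then the bilinear form $\ell(bc)$ is nondegenerate.

\begin{lemma}\label{section}
Around any point, and after a rigid motion of $\R^N=\R^\nu\times\R^m$, a parabolic submanifold has the form
\begin{equation}\label{param}
f(t,s)=\Big(s,\;h_0(t)+\sum_{i=1}^\nu s_ih_i(t)\Big),\qquad t\in L^r,\quad s\in\R^\nu\text{ near }0.
\end{equation}
Here $u=h_0\colon L^r\to\R^m$ is parabolic of rank $r$, and $dh_i=du\circ S_i$ for tensors $S_i$ such that $\alpha_u(X,S_iY)$ is symmetric.
\end{lemma}

\begin{proof}
The leaves of $\Delta$ are open subsets of affine subspaces along which $f_*TM$ is constant. Take $\R^\nu=f_*\Delta$ at the given point. The nearby leaves are graphs over $\R^\nu$, which gives (\ref{param}). The intersection $W=u_*TL$ of $f_*TM$ with $\R^m$ does not depend on $s$, and so the $dh_i$ take values in $W$. Identifying $\R^N/f_*TM$ with $\R^m/W$, we have $\alpha=\alpha_u$ on $TL$ at $s=0$. Finally, the Hessian of $h_i$ modulo $W$ is $\alpha_u(X,S_iY)$.
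\end{proof}

\section{Adapted coordinates}

In this section we show that the frame in Definition \ref{def} can be chosen to consist of coordinate fields.

\medskip

Let $u\colon L^r\to\R^m$ be parabolic of rank $r$, and let $W=u_*TL$. A coframe $\omega\colon TL\to A$ is \emph{adapted} if
$$
\alpha_u(X,Y)=\xi\big(\omega(X)\omega(Y)\big)
$$
for a field of linear maps $\xi\colon A\to\R^m/W$ that are injective on $\spa\{e_1,\dots,e_\kappa\}$. One is given by $\omega(X_k)=e_k$. The subspace $\spa\{e_1,\dots,e_\kappa\}$ is a power of the maximal ideal. Hence $\omega$ remains adapted when multiplied by a field of units or composed with a field of automorphisms of $A$.

Composing $\xi$ with linear forms dual to $\xi e_1,\dots,\xi e_\kappa$, we find elements
\begin{equation}\label{rho}
\rho_i\equiv\e^i \pmod{\e^\kappa},\qquad 0\leq i<\kappa,
\end{equation}
such that each $b\mapsto\ell(\rho_ib)$ vanishes on $\ker\xi$.

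\begin{proposition}\label{coord}
Around each point there are coordinates $t_1,\dots,t_r$ such that $\omega=\sum_k e_k\,dt_k$ is adapted.
\end{proposition}

The proof requires two lemmas. Fix an adapted $\omega$, and for $b\in A$ let $Y_b$ be the field with $\omega(Y_b)=b$. Set $\Psi=u_*\circ\omega^{-1}\colon L\to\mathrm{Hom}(A,\R^m)$ and $\Xi=Y_1\Psi$, so that $\Xi$ induces $\xi$. Then
\begin{equation}\label{G}
Y_b\Psi=\Xi\,\hat b+\Psi G_b,
\end{equation}
where $G_b\in\mathrm{End}(A)$ is linear in $b$ and $G_1=0$. Since $Y_cu=\Psi c$, we have
\begin{equation}\label{bracket}
\omega([Y_b,Y_c])=G_bc-G_cb.
\end{equation}

\begin{lemma}\label{codazzi}
The operator $[G_b,\hat c]-[G_c,\hat b]$ is multiplication by
$$
G_bc-G_cb-c\,G_b1+b\,G_c1.
$$
\end{lemma}

\begin{proof}
The assertion is that
$$
D(b,c,d)=G_b(cd)-c\,G_bd-d\,G_bc+cd\,G_b1
$$
is symmetric in $b,c$. Notice that $D$ is symmetric in $c,d$ and vanishes if one of its arguments is $1$. Modulo $W$, equations (\ref{G}) and (\ref{bracket}) give
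$$
Y_bY_c\Psi\equiv(Y_b\Xi)\hat c+\Xi\,\hat b\,G_c,\qquad
Y_b\Xi\equiv(Y_1\Xi)\hat b+\Xi G_b+\Xi\,\widehat{G_b1}.
$$
Inserting these in $Y_bY_c\Psi-Y_cY_b\Psi=[Y_b,Y_c]\Psi$, we obtain the Codazzi equation
\begin{equation}\label{cod}
D(b,c,d)-D(c,b,d)\in\ker\xi.
\end{equation}
If $r=2$, then $\xi$ is injective and there is nothing more to prove.

If $r=3$, then $\ker\xi\cap\e A=0$, and only $(b,c)=(\e^2,\e)$ with $d=\e^2$ or $d=\e$ must be checked. For $d=\e^2$ the element in (\ref{cod}) lies in $\e A$, and thus vanishes. Modulo $\e^2$ it equals $-\e\,G_{\e^2}\e^2$, so that $G_{\e^2}\e^2\in\e A$. For $d=\e$ the element in (\ref{cod}) equals $G_{\e^2}\e^2$ modulo $\e A$, and thus vanishes as well.

Let $r\geq4$. Let $y_i$ act on real trilinear forms on $A$ by multiplying the $i$-th argument by $\e$. Let $R$ be the algebra of symmetric polynomials in $y_1,y_2,y_3$. Its ideal $I$ generated by the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ acts nilpotently. The space $\mathcal S$ of all forms
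$$
T(b,c,d)+\beta(b,cd),\qquad T\text{ symmetric},\quad\beta\text{ bilinear},
$$
is an $R$-module. For $\rho\in A$ set
$$
K_\rho(b,c,d)=\ell(\rho\,c\,G_bd)+\ell(\rho\,d\,G_bc).
$$
Then $\ell(\rho D)+K_\rho$ has the form $\beta(b,cd)$. By (\ref{cod}) each $\ell(\rho_iD)$ is symmetric, and hence $K_{\rho_0},K_{\rho_1},K_{\rho_2}\in\mathcal S$.

Multiplying $\rho$ by $\e$ applies $y_2$ to the first summand of $K_\rho$ and $y_3$ to the second. Both $y_2$ and $y_3$ are roots of $z^3-\sigma_1z^2+\sigma_2z-\sigma_3$, so
$$
K_{\e^3\rho}=\sigma_1K_{\e^2\rho}-\sigma_2K_{\e\rho}+\sigma_3K_\rho.
$$
By (\ref{rho}), the $R$-module $\mathcal K$ generated by all the $K_\rho$ therefore satisfies $\mathcal K\subset\mathcal S+I\mathcal K$. Iterating gives $\mathcal K\subset\mathcal S$. Thus, for every $\rho$, we can write $\ell(\rho D)=T+\beta(b,cd)$ as above. Taking $c=1$ and then $b=1$ yields
$$
\beta(b,d)=-T(1,b,d)=\beta(1,bd).
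$$
Hence $\beta(b,cd)=\beta(1,bcd)$, and $\ell(\rho D)$ is symmetric. As $\rho$ is arbitrary, so is $D$.
\end{proof}

\begin{lemma}\label{algebra}
Let $b\mapsto G_b\in\mathrm{End}(A)$ be linear with $G_1=0$, and assume that $[G_b,\hat c]-[G_c,\hat b]$ is always a multiplication. Then it is multiplication by $\delta_bc-\delta_cb$, where the $\delta_b$ are derivations of $A$ depending linearly on $b$. If it always vanishes, then for $j<r$ the operator $G_{\e^j}$ differs by a multiplication from
$$
Q_j=\sum_{i=0}^{j-1}J^i\,G_\e\,J^{j-1-i}.
$$
\end{lemma}

\begin{proof}
Since $Q_j$ is the derivative of $(J+\tau G_\e)^j$ at $\tau=0$, we have
\begin{equation}\label{QQ}
[Q_i,J^j]=[Q_j,J^i].
\end{equation}
Set $P_j=G_{\e^j}-Q_j$. By (\ref{QQ}), the operator $[P_j,J]$ equals $[G_{\e^j},J]-[G_\e,J^j]$. It is therefore a multiplication, and it is zero under the last hypothesis, in which case $P_j$ is a multiplication. In general, the Leibniz rule shows that $[P_j,\hat c]$ is multiplication by $\delta_{\e^j}c$ for a derivation $\delta_{\e^j}$. The first statement now follows from (\ref{QQ}).
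\end{proof}

\begin{proof}[Proof of Proposition \ref{coord}]
The two lemmas and (\ref{bracket}) give
$$
\omega([Y_b,Y_c])=\delta_bc-\delta_cb+c\,G_b1-b\,G_c1.
$$
Write $\omega=\sum_{j<r}\omega_j\e^j$ and $\omega'=\sum_{j<r} j\omega_j\e^{j-1}$. Every derivation of $A$ is a multiple of $\e\,d/d\e$. Hence any adapted coframe satisfies
\begin{equation}\label{domega}
d\omega=\mu\wedge\omega+\e\,\tilde\mu\wedge\omega'
\end{equation}
for some $A$-valued one-forms $\mu,\tilde\mu$.

By (\ref{domega}) and the Frobenius theorem, we may rescale $\omega$ so that $\omega_0=dt_r$. For the same reason, we then have $\omega_1=g_1dt_{r-1}+g_0dt_r$ with $g_1\neq0$. The automorphism $\e\mapsto\e/g_1$, followed by multiplication by $1-(g_0/g_1)\e$, makes $\omega_1=dt_{r-1}$.

Suppose that $\omega_0,\dots,\omega_{j-1}$ are closed, where $2\leq j<r$. From (\ref{domega}) we have $d\omega\wedge\omega\wedge\omega'=0$, and the coefficient of $\e^j$ in this equation is $d\omega_j\wedge dt_r\wedge dt_{r-1}=0$. Thus, locally,
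$$
\omega_j=dt_{r-j}+g_0dt_r+g_1dt_{r-1}
$$
for new functions $t_{r-j},g_0,g_1$. Apply $\e\mapsto\e-g_1\e^j$ and multiply by $1-g_0\e^j$. This makes $\omega_j=dt_{r-j}$ and leaves the preceding coefficients unchanged. The proof follows by induction.
\end{proof}

\section{The parametrization}

We now describe all parabolic submanifolds by means of a linear system and its adjoint. We then show that condition (ii) in Definition \ref{def} cannot be relaxed to $\kappa=2$.

\medskip

Let $U\subset\R^r$ be a product of intervals, $\p_k=\p/\p t_k$ and $\omega=\sum_ke_k\,dt_k$.

\begin{definition}
A \emph{parabolic system} is a family $\Gamma_1,\dots,\Gamma_{r-1}\colon U\to\mathrm{End}(A)$ such that the operators $\mathcal D_k=\p_k-J_k\p_r+\Gamma_k$ commute. We set $\Gamma_r=0$.
\end{definition}

Explicitly, the conditions are
\begin{gather}
[\Gamma_j,J_k]=[\Gamma_k,J_j],\label{c1}\\
\p_j\Gamma_k-\p_k\Gamma_j+(\p_r\Gamma_j)J_k-(\p_r\Gamma_k)J_j+[\Gamma_j,\Gamma_k]=0.\label{c2}
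\end{gather}
They are void for $r=2$. Let $a$ be the coefficient of $e_r$ in $\Gamma_{r-1}e_1$. By Lemma \ref{algebra}, the operator $\Gamma_k$ is $Q_{r-k}$ up to a multiplication, and therefore
\begin{equation}\label{shift}
\Gamma_ke_j\in a\,e_{j+k}+\spa\{e_1,\dots,e_{j+k-1}\}\qquad\text{if } j+k\leq r.
\end{equation}

\begin{theorem}\label{general}
Given a parabolic system, let $\Psi\colon U\to\mathrm{Hom}(A,\R^m)$ solve
\begin{equation}\label{Psi}
\p_k\Psi=(\p_r\Psi)J_k+\Psi\Gamma_k,\qquad 1\leq k<r.
\end{equation}
Set $\psi_j=\Psi e_j$, and assume that $\psi_1,\dots,\psi_r,\p_r\psi_1,\dots,\p_r\psi_\kappa$ are everywhere linearly independent. Let $\Phi_0,\dots,\Phi_\nu\colon U\to A$ solve $\mathcal D_k\Phi=0$, and let $\varphi_s$ be the coefficient of $e_r$ in $\Phi_s=\Phi_0+\sum_{i\geq1} s_i\Phi_i$. Then there are maps $h_i$ with $dh_i=\Psi(\Phi_i\,\omega)$, and (\ref{param}) is an immersion exactly where $\varphi_s\neq0$. There it is parabolic of rank $r$, and its ruled points are those where $a=0$.

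Conversely, up to a rigid motion, every parabolic submanifold of rank $r$ is obtained in this way around each of its points.
\end{theorem}

\begin{proof}
For solutions $\Psi$ and $\Phi$ we have
\begin{equation}\label{closed}
\p_j(\Psi J_k\Phi)=\p_r(\Psi J_jJ_k\Phi)+\Psi[\Gamma_j,J_k]\Phi.
\end{equation}
This is symmetric in $j,k$ by (\ref{c1}), so the $h_i$ exist. Since $\p_kf=(0,\Psi(e_k\Phi_s))$, the map $f$ is an immersion precisely when $\Phi_s$ is a unit, that is, when $\varphi_s\neq0$. Then $f_*TM$ is spanned by $W=\Psi(A)$ and the $\p_{s_i}f$, and does not depend on $s$. By (\ref{closed}), Definition \ref{def} holds with $X_k=\p_k$ and with $\xi_k$ the class of $(\p_r\Psi)(e_k\Phi_s)$. In particular, $\Delta=\spa\{\p_{s_i}\}$, and $\F=\Delta\oplus\spa\{\p_1\}$ is integrable.

We have $\p_1f=(0,\varphi_s\psi_1)$. Thus $\p_{s_i}\p_1f\in f_*\F$, while (\ref{Psi}) and (\ref{shift}) give $\p_1^2f\equiv(0,a\varphi_s\psi_2)$ modulo $f_*\F$. This identifies the ruled points.

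For the converse, use Lemma \ref{section} and the coordinates of Proposition \ref{coord}, and set $\Gamma_k=G_{e_k}$. Then (\ref{G}) is (\ref{Psi}), and the independence condition holds because $\omega$ is adapted. By (\ref{bracket}) we have $G_bc=G_cb$, and in particular $G_b1=0$. Hence Lemma \ref{codazzi} gives (\ref{c1}). In view of (\ref{c1}), the identity $\p_j\p_k\Psi=\p_k\p_j\Psi$ says that $\Psi$ annihilates the left side of (\ref{c2}). Since $\Psi$ is injective, (\ref{c2}) holds.

Regarded as an endomorphism of $A$, each $S_i$ is symmetric for the nondegenerate form $\ell(\rho_0bc)$ and for $\ell(\rho_1bc)$. So it commutes with multiplication by $\rho_1/\rho_0$, and this element generates $A$ by (\ref{rho}). Therefore $S_i$ is multiplication by some $\Phi_i$. With $\Phi_0=1$ we get $dh_i=\Psi(\Phi_i\omega)$ for all $i$. Finally,
$$
0=\p_k\p_rh_i-\p_r\p_kh_i=\Psi\,\mathcal D_k\Phi_i,
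$$
and hence $\mathcal D_k\Phi_i=0$.
\end{proof}

By the theorem, the hyperplane field $\{Y:\alpha(Y,X_1)=0\}=\ker dt_r$ is integrable. For every $r\geq4$ this can fail if only $\xi_1,\xi_2$ are required to be independent.

\begin{example}
We construct $M^r\subset\R^{r+2}$ whose second fundamental form has components $(\alpha_1,\alpha_2)$ with $\alpha_1$ nondegenerate and $E=\alpha_1^{-1}\alpha_2$ a single nilpotent Jordan block. If $X$ is cyclic for $E$, the fields $X_k=E^{r-k}X$ satisfy (i), with $\xi_1,\xi_2$ independent. The above hyperplane field is then the image of $E$.

For $r=4,5$, let $v_0,\dots,v_{r+2}$ be a basis of $\R^{r+3}$, and let $v_j=0$ for larger $j$. Define $T_1v_j=v_{j+1}$, $T_2v_j=b_jv_{j+2}$ and $T_{k+1}=[T_1,T_k]$ for $k\geq2$, where $(b_0,\dots,b_r)$ is respectively
$$
(9,-3,-7,-3,9),\qquad(\sqrt3,\;2-\sqrt3,\;1-2\sqrt3,\;-1-2\sqrt3,\;-2-\sqrt3,\;\sqrt3).
$$
The entries of $T_{k+1}$ are the successive differences of those of $T_k$. One checks that $T_kv_j$ is a nonzero multiple of $v_{j+k}$ for $k\leq r$ and $j+k\leq r+2$, that $[T_i,T_j]=0$ for $i+j>r$, and that $[T_2,T_3]=5T_5$ if $r=5$. So $T_1,\dots,T_r$ span a Lie algebra. Let $M^r$ be the orbit of $v_0$ under the corresponding group, which lies in the affine hyperplane $v_0+\spa\{v_1,\dots,v_{r+2}\}$. In the left invariant frame, $\alpha(T_i,T_j)$ is the class of $T_iT_jv_0$ modulo $v_1,\dots,v_r$. Hence $ET_1=0$, and $ET_k$ is a nonzero multiple of $T_{k-1}$ for $k\geq2$. The image of $E$ is not integrable because $[T_1,T_{r-1}]=T_r$.

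For $r=6+l\geq6$ we use van den Essen's map \cite{vdE}
$$
H(q)=(v,\;q_3+2q_1v,\;-v^2),\qquad v=q_2-q_1^2,
$$
whose Jacobian matrix is nilpotent. For $(q,p,w)\in\R^3\times\R^3\times\R^l$ put $w_{l+1}=q_1$, and let $M^r$ be the graph of the two functions
$$
\langle p,q\rangle+\frac12\sum_{i+j=l+1}w_iw_j,\qquad
\langle p,H(q)\rangle+\frac12\sum_{i+j=l+2}w_iw_j.
$$
Then $E$ is block triangular with nilpotent diagonal blocks. At the origin it maps each of
$\p_{q_3},\p_{q_2},\p_{q_1},\p_{w_l},\dots,\p_{w_1},\p_{p_1},\p_{p_2},\p_{p_3}$
to the next, so it is a single block nearby. Its image is the kernel of $\vartheta=dq_3+2v\,dq_1$, and $\vartheta\wedge d\vartheta\neq0$.
\end{example}

\section{Nonruled parabolic submanifolds}

In this section we reduce the system (\ref{Psi}) to scalar form around any nonruled point.

\medskip

Set $x=t_1$ and $\p=\p_1$. We use formal pseudodifferential operators in $\p$ with coefficients in $C^\infty(U)$; see \cite{Di}. We write $O(k)$ for an operator of order at most $k$, $P_+$ for the differential part of $P$, $P^*$ for its formal adjoint, and $\p_j(P)$ for the result of differentiating its coefficients.

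\begin{definition}
A \emph{KP system} consists of a differential operator $B_r=\p^r+O(r-2)$ such that the operators $B_k=(\Lambda^k)_+$, where $\Lambda=B_r^{1/r}$ and $1\leq k\leq r$, satisfy the Zakharov--Shabat equations
\begin{equation}\label{zs}
\p_j(B_k)-\p_k(B_j)=[B_j,B_k].
\end{equation}
\end{definition}

Thus $B_1=\p$ and $B_2=\p^2+q$. For $r=2$ there is no condition on $q$. For $r=3$, eliminating the last coefficient of $B_3$ from (\ref{zs}) gives the KP equation
$$
(4q_{t_3}-6qq_x-q_{xxx})_x=3q_{t_2t_2}.
$$

Any differential operator $P$ can be written uniquely as $\p\circ C+g$, with $C$ a differential operator and $g$ a function, and then $g=P^*1$. Given a function $\varphi$, we may therefore define differential operators $C_k(\varphi)=\varphi\,\p^{k-1}+O(k-2)$ by
$$
\p\circ C_k(\varphi)=\varphi B_k-(B_k^*\varphi).
$$
For instance, $C_1(\varphi)=\varphi$ and $C_2(\varphi)=\varphi\p-\varphi_x$.

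\begin{theorem}\label{kp}
Given a KP system, let $\psi\colon U\to\R^m$ and $\varphi_0,\dots,\varphi_\nu\colon U\to\R$ solve
\begin{equation}\label{lax}
\p_k\psi=B_k\psi,\qquad\p_k\varphi_i=-B_k^*\varphi_i,\qquad 2\leq k\leq r.
\end{equation}
Assume that $\psi,\p\psi,\dots,\p^{r+\kappa-1}\psi$ are everywhere linearly independent. Then there are maps $h_i$ with
$$
dh_i=\sum_{k=1}^r\big(C_k(\varphi_i)\psi\big)\,dt_k,
$$
and (\ref{param}) is an immersion exactly where $\varphi_s=\varphi_0+\sum_{i\geq1} s_i\varphi_i\neq0$. There it is parabolic of rank $r$ and has no ruled points.

Conversely, up to a rigid motion, every parabolic submanifold of rank $r$ is obtained in this way around each nonruled point.
\end{theorem}

Examples exist whenever $N-n\geq\kappa$. Take $B_k=\p^k$, let the components of $\psi$ be $\exp\sum_k\lambda^kt_k$ for $m$ distinct values of $\lambda$, and let the $\varphi_i$ be functions of the form $\exp(-\sum_k\mu^kt_k)$.

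The converse depends on the following normal form.

\begin{lemma}\label{normal}
Let $B_2,\dots,B_r$ be differential operators that satisfy (\ref{zs}), where $B_k$ has order $k$ and a nowhere vanishing leading coefficient. Locally, the equations $\p_k\psi=B_k\psi$ are transformed into those of a KP system by multiplying $\psi$ by a nowhere vanishing function and by a change of coordinates that preserves the $x$-lines.
\end{lemma}

\begin{proof}
Equations (\ref{zs}) say that the operators $\p_k-B_k$ commute, so they are preserved by these transformations. After reversing $t_r$ if necessary, a change of $x$ makes $B_r$ monic. Rescaling $\psi$ then gives $B_r=\p^r+O(r-2)$. We work around a point with $x=0$.

There is an operator $K=1+\sum_{j\geq1}k_j\p^{-j}$ with $\p_r(K)=B_rK-K\p^r$. Indeed, the coefficient of $\p^{r-1-j}$ in this equation expresses $r\,\p k_j$ in terms of $k_1,\dots,k_{j-1}$ and their derivatives. Let $B=\sum_{k\geq2}B_kdt_k$, let $d$ be the exterior derivative in $t_2,\dots,t_r$, and set
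$$
\Theta=K^{-1}BK-K^{-1}dK=\sum_{k\geq2}\Theta_kdt_k=\sum_{j\leq r}\theta_j\p^j.
$$
The $\Theta_k$ satisfy (\ref{zs}) and have the same leading terms as the $B_k$, and $\Theta_r=\p^r$. In particular, $\theta_r=dt_r$ and $\theta_2,\dots,\theta_r$ are linearly independent.

If $\Theta_k=\sum_j c_j\p^j$ with $k<r$, then $\p_r(\Theta_k)=[\p^r,\Theta_k]$ reads
$$
\p_rc_j=\sum_{l=1}^r\binom rl\p^lc_{j-r+l}.
$$
The left side vanishes for $j\geq r$, and descending induction gives $\p c_i=0$ for $i\geq1$. Differentiating in $x$ the equations with $j\geq1$, we similarly get $\p^2c_i=0$ for $i\geq2-r$. Hence
\begin{equation}\label{theta}
\Theta=\Theta^0+x\eta+O(-1),
\end{equation}
where $\Theta^0=\Theta|_{x=0}$ and $\eta$ is a one-form independent of $x$.

Replace $\p$ by a variable $\zeta$. The product of operators becomes $\sum_l\frac1{l!}\p_\zeta^lP\,\p_x^lP'$. Since $\p_x^2\Theta=O(\zeta^{1-r})$, the terms with $l\geq2$ in $[\Theta_j,\Theta_k]$ are $O(\zeta^{-1})$. Thus (\ref{zs}) gives $d\Theta=\p_\zeta\Theta\wedge\p_x\Theta+O(\zeta^{-1})$, and therefore
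\begin{equation}\label{star}
d\Theta^0\wedge\p_\zeta\Theta^0=O(\zeta^{r-2}).
\end{equation}
By the chain rule, (\ref{star}) is preserved under substitutions $\zeta\mapsto\zeta+g\zeta^i$, where $i\leq0$ and $g=g(t_2,\dots,t_r)$.

Suppose that the coefficients of $\Theta^0$ of degree greater than $j$ are closed, where $0\leq j<r$. The coefficient of $\zeta^{j+r-1}$ in (\ref{star}) gives $d\theta^0_j\wedge dt_r=0$. So $\theta^0_j=d\tau_j+g\,dt_r$ locally. The substitution $\zeta\mapsto\zeta-(g/r)\zeta^{j+1-r}$ turns this coefficient into $d\tau_j$ and does not change the higher ones. By induction, the original series can be written as
$$
\Theta^0=\sum_{j=0}^rd\tau_j\,z^j+O(\zeta^{-1}),\qquad z=\zeta+g_0+O(\zeta^{-1}).
$$
Here $\tau_r=t_r$, the coefficients of $z$ do not depend on $x$, and $d\tau_2,\dots,d\tau_r$ are independent. By (\ref{theta}), the operator $\Lambda=Kz(\p)K^{-1}=\p+g_0+O(-1)$ satisfies
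$$
B=\sum_{j=0}^rd\tau_j\,\Lambda^j+x\eta+O(-1).
$$

Divide $\psi$ by $\exp(\tau_0-g_0x)$, conjugate $\Lambda$ accordingly, and take $x+\tau_1,\tau_2,\dots,\tau_r$ as new coordinates. We obtain
$$
\Lambda=\p+O(-1),\qquad B_k=(\Lambda^k)_++\eta_k\,(x-\tau_1),
$$
with $\eta_k$ independent of $x$. For $k<r$ we have $\p_r(B_k)-\p_k(B_r)=O(r-2)$, whereas $[B_r,B_k]=r\eta_k\p^{r-1}+O(r-2)$. Hence $\eta_k=0$. Finally, $B_r^{1/r}=\Lambda+O(1-r)$, so that $(B_r^{k/r})_+=(\Lambda^k)_+=B_k$ for $k<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kp}]
Let $\varphi$ solve the adjoint equations and write $C_k=C_k(\varphi)$, so that $\p\circ C_k=\varphi B_k+\p_k\varphi$. We have $\p_j(C_k\psi)=E_{jk}\psi$, where $E_{jk}=\p_j(C_k)+C_kB_j$. Moreover,
$$
\p\circ E_{jk}=\varphi\big(\p_j(B_k)+B_kB_j\big)+(\p_j\varphi)B_k+(\p_k\varphi)B_j+\p_j\p_k\varphi.
$$
This is symmetric in $j,k$ by (\ref{zs}). Hence $E_{jk}=E_{kj}$, and the $h_i$ exist.

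Now take $\varphi=\varphi_s$. Since $\p_kf=(0,C_k\psi)$, the map $f$ is an immersion exactly where $\varphi_s\neq0$. Its tangent space is then spanned by the $\p_{s_i}f$ and $W=\spa\{\psi,\dots,\p^{r-1}\psi\}$. From $B_j=\Lambda^j+O(-1)$ and $C_k=\p^{-1}\varphi_s\Lambda^k+O(-1)$ we get
$$
E_{jk}=\p^{-1}\varphi_s\Lambda^{j+k}+O(r-1).
$$
So Definition \ref{def} holds with $X_k=\p_k$ and with $\xi_k$ the class of $(\p^{-1}\varphi_s\Lambda^{r+k})_+\psi$. No point is ruled, because $\p^2f\equiv(0,\varphi_s\p\psi)$ modulo $f_*\F$.

For the converse, start from Theorem \ref{general} with $a\neq0$. Let $\mathcal M$ be the free $C^\infty(U)$-module on symbols $w_1,w_2,\dots$, where $w_{ir+j}$ stands for $\p_r^i\psi_j$, $1\leq j\leq r$. Define operators $\nabla_1,\dots,\nabla_r$ on $\mathcal M$ that obey the Leibniz rule for $\p_1,\dots,\p_r$ as follows. We put $\nabla_rw_j=w_{j+r}$. For $k<r$, we let $\nabla_k$ commute with $\nabla_r$ and act on $w_1,\dots,w_r$ by the formula (\ref{Psi}). By (\ref{c1}) and (\ref{c2}), the commutators $[\nabla_j,\nabla_k]$ vanish on $w_1,\dots,w_r$, and therefore on $\mathcal M$.

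By (\ref{Psi}) and (\ref{shift}), for all $j$ and $k$ the element $\nabla_kw_j$ equals $w_{j+k}$ or $a\,w_{j+k}$ modulo $w_1,\dots,w_{j+k-1}$. Hence $w_1,\nabla_1w_1,\nabla_1^2w_1,\dots$ is a basis of $\mathcal M$, related to the original one by a triangular matrix. Consequently $\nabla_kw_1=B_k(\nabla_1)w_1$ for a unique differential operator $B_k$, which has order $k$ and a nowhere vanishing leading coefficient. The commutation of the $\nabla_k$ gives (\ref{zs}).

Replacing the symbols by the maps they stand for, we find that $\psi=\psi_1$ solves $\p_k\psi=B_k\psi$. We also find that $\psi,\dots,\p^{r+\kappa-1}\psi$ are independent and that the first $r$ of them span $W$. In addition, $\p h_i=\varphi_i\psi$ for some functions $\varphi_i$. The transformations in Lemma \ref{normal} preserve these properties, so we may assume that the $B_k$ form a KP system.

Since $dh_i$ takes values in $W$, we have $\p_kh_i=P_k\psi$ for differential operators $P_k$ of order less than $r$. The identity $\p\p_kh_i=\p_k\p h_i$ says that $\p\circ P_k$ and $\varphi_iB_k+\p_k\varphi_i$ agree on $\psi$. Both have order at most $r$, so they are equal. Therefore $\p_k\varphi_i=-B_k^*\varphi_i$ and $P_k=C_k(\varphi_i)$.
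\end{proof}

\section{Regularity}

In this section we determine the normal spaces without assuming that they form subbundles.

\medskip

Let $O_k(y)$ be the span of the derivatives of $f$ of orders $1,\dots,k$ at $y\in M^n$. The normal space $N_k(y)$ is the orthogonal complement of $O_k(y)$ in $O_{k+1}(y)$. When the dimensions are constant, these are the spaces used in \cite{DM1}.

\begin{definition}
A parabolic submanifold of rank $r$ is \emph{regular at} $y$ if $\dim N_k(y)=r$ whenever $N_{k+1}(y)\neq0$.
\end{definition}

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^N$ be parabolic of rank $r$, and let $F$ be a leaf of $\F$ without ruled points. Let $n+p$ be the dimension of the affine hull of $f(F)$. Then:
\begin{itemize}
\item[(i)] At every $y\in F$, the space $O_k(y)$ is the direction space of that hull for all large $k$.
\item[(ii)] Outside a closed subset of $F$ that is locally a finite union of leaves of $\Delta$, the submanifold is regular and
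$$
\dim N_k=\min\big\{r,\;\max\{0,\;p-(k-1)r\}\big\},\qquad k\geq1.
$$
\end{itemize}
\end{theorem}

We use the following case of a theorem of Escauriaza and Fern\'andez \cite{EF}. \emph{If $q$ and $v$ are smooth on an open rectangle, $v_t=v_{xx}+qv$, and $v$ vanishes to infinite order at $(x_0,t_0)$, then $v(x,t_0)=0$ for all $x$.}

\begin{proof}
Use Theorem \ref{kp} around a point of $F$. Locally, $F$ is obtained by fixing $t_2,\dots,t_r$. Since $B_k$ is monic of order $k$, induction gives
\begin{equation}\label{osc}
O_k=\spa\{\p_{s_1}f,\dots,\p_{s_\nu}f\}\oplus\spa\{\psi,\p\psi,\dots,\p^{kr-1}\psi\}.
\end{equation}

Let $H(x)\subset\R^m$ be the span of all the $\p^j\psi$ at $x$. If $c\perp H(x_0)$, then $v=\langle\psi,c\rangle$ solves $\p_2v=\p^2v+qv$ and all of its $x$-derivatives vanish at $x_0$. By the equation, $v$ vanishes there to infinite order in $(x,t_2)$. Hence it vanishes on the whole $x$-interval. It follows that $H(x)=H$ does not depend on $x$.

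Since $\p\p_{s_i}f=(0,\varphi_i\psi)$, the space $V=\bigcup_kO_k=\spa\{\p_{s_i}f\}\oplus H$ is locally constant on $F$, and hence constant. It contains the tangent spaces of $f(F)$. It is also spanned by the vectors $\p_{s_i}f$ and $\p^jf=(0,\p^{j-1}(\varphi_s\psi))$, which are derivatives of $f|_F$. This proves (i), and shows that $\dim H=r+p$.

Given $x_0$, choose a basis of $H$ in which the components of $\psi$ vanish at $x_0$ to distinct orders $n_1<\dots<n_{r+p}$. These orders are finite because $H=H(x_0)$. The Wronskian of the components has a zero of order exactly $\sum_j(n_j-j+1)$ at $x_0$, since its leading Taylor coefficient is a nonzero multiple of the Vandermonde determinant of the $n_j$. Thus the zeros of the Wronskian are isolated. Away from them, (\ref{osc}) gives $\dim O_k=\nu+\min\{kr,r+p\}$, and (ii) follows.
\end{proof}

Applying the theorem to the open set of nonruled points, we obtain the following result. For $r=2$ it gives the regularity theorem of \cite{DM1}.

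\begin{corollary}
A parabolic submanifold of any rank whose normal spaces have constant dimension is either ruled or regular at every point.
\end{corollary}

The next two examples show that Theorem \ref{main} is sharp, already in rank two. In both we take $n=3$, $B_2=\p^2$, $\varphi_0=1$ and $\varphi_1=x$, and we restrict to $1+sx>0$. We write $t=t_2$ and use the heat polynomials $H_j$ defined by $e^{xz+tz^2}=\sum_jH_jz^j/j!$.

\begin{example}
Let $\psi=(H_0,H_1,H_2,H_3,H_4,H_6,H_7)$. Then $f$ is a polynomial immersion into $\R^8$ without ruled points. The vectors $\psi,\dots,\p^4\psi$ span a complement of the plane of the last two coordinates, and
$$
\p^5\psi=\big(0,\dots,0,\,720\,x,\,2520\,(x^2+2t)\big).
$$
By (\ref{osc}), the dimensions of $N_1,N_2,N_3$ are $2,1,2$ on the line $x=t=0$ and $2,2,1$ elsewhere. The zero of $\p^5\psi$ in that plane is nondegenerate, so a nonregular line persists under small perturbations of the data. Moreover, $\p^5\psi$ takes every direction of the plane arbitrarily near the zero. Hence $N_3$ has no limit there. In odd codimension the polar surface of \cite{DM1} is a unit field spanning the last normal space, so it does not even extend continuously to that line.
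\end{example}

\begin{example}
Let $\psi=(H_0,H_1,H_2,H_3,T)$, where $T\not\equiv0$ is Tychonoff's solution of the heat equation, which vanishes for $t\leq0$. Then $f$ is substantial in $\R^6$ and has no ruled points, but $p=2$ on the leaves with $t\leq0$. Thus $p$ cannot be replaced by the substantial codimension in Theorem \ref{main}.
\end{example}

\section{The singularities}

We finish by describing what happens when the leaves of $\Delta$ are extended to whole affine subspaces. In rank two, the first result below was obtained in \cite{DM1} for nonruled submanifolds of dimension $n\geq4$ without Euclidean factor, and the second corresponds to the splitting theorem there.

\begin{proposition}
Let $f$ be any parabolic submanifold, and extend (\ref{param}) to all $s\in\R^\nu$. On each extended leaf, the singular points form an affine hyperplane or the empty set. The extension is parabolic at all other points.
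\end{proposition}

\begin{proof}
By Theorem \ref{general}, the singular set is given by $\varphi_s(t)=0$. This equation is affine in $s$ and fails at $s=0$.
\end{proof}

\begin{corollary}
Let $f\colon M^n\to\R^N$ be parabolic of rank $r$, and assume that its nonruled points are dense. If the leaves of $\Delta$ are complete, then $f_*\Delta$ is a constant subspace of $\R^N$. Thus $f$ is a cylinder over an $r$-dimensional submanifold.
\end{corollary}

\begin{proof}
Along a geodesic in a leaf of $\Delta$, the splitting tensor satisfies $C'=C^2$. If the leaf is complete, this tensor therefore has no nonzero real eigenvalue; see \cite{DG}. Use Theorem \ref{kp} around a nonruled point. At $s=0$ the splitting tensor of $\p_{s_i}$ is $-S_i$ modulo $\Delta$. It has the eigenvalue $-\varphi_i/\varphi_0$, because $\p h_i=\varphi_i\psi$ and $\p h_0=\varphi_0\psi$. Hence $\varphi_i\equiv0$ for $i\geq1$, and these $h_i$ are constant. So $f_*\Delta$ is parallel on a dense subset, and therefore on $M^n$.
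\end{proof}

\end{document}
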